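# Noise-induced manifolds of any number: error bounds and a Markovian first-order reduction at every system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast copying holds a population near consensus, while slower processes move it along the consensus manifolds and trigger switches between them. For two manifolds these dynamics were recently reduced to a switching process with a first-order correction, by a formal expansion in the timescale ratio $\varepsilon$ at infinite system size. Here we derive the correction for any number of manifolds and prove that its weak error is $O(\varepsilon^2)$. The bound is uniform in the population size and, under a mixing condition, in time. The correction needs only one integral along each edge of a simplex. It cannot always be realised by a Markov process on the manifolds, but it can be once short-lived transit states are added. For a many-species Togashi–Kaneko network with unequal removal rates, we obtain the stationary law in closed form, with error $O(\varepsilon^2)$ at every volume. For foraging ants, the colony size $N$ enters at first order only through $\varepsilon(1-1/N)$.

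## I. Introduction

In autocatalytic networks, recruiting colonies and evolving populations, unbiased copying produces noise that disappears when one type has taken over [1,2]. If copying is fast, the system stays near these noise-induced manifolds, and its long-time behaviour is a sequence of switches between them.

Worsfold, Ryan and Morris (WRM) [3], extending Ref. [4], derived this switching process for fast noise in a single direction, together with a correction of order $\varepsilon$. They identify three limitations. The expansion has no proof of convergence, and each fibre of the fast noise joins only two manifolds. The volume must also be sent to infinity first, and finite-volume noise is then restored by a Gaussian smoothing that has its own error.

The leading order has rigorous counterparts. Convergence to a jump process is known for the inclusion process [5], for quantum trajectories [6] and for diffusions on a simplex [7]. Faure and Rousset [8] give general conditions for convergence to the committor-weighted generator, without a rate or a correction. In population genetics, the embedded chain on monomorphic states [9] is justified for mutation probabilities below $1/(N\ln N)$ [10], which here means $\varepsilon\ln N\ll1$. Burden, Tang and Griffiths [11,12] found first-order approximations for neutral alleles that live on the edges of the simplex, and Vasconcelos et al. [13] proposed a related hierarchy for finite chains. These approximations contain no slow variables that feed back on the switching.

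Here we address all three limitations. We use the perturbed test function method [14], which would ordinarily require a degenerate partial differential equation to be solved on the simplex. We show that it is enough to solve it on the edges, because the residual is then proportional to the coexistence of three types, whose mean is $O(\varepsilon^2)$. The same argument applies to diffusions and to master equations. To our knowledge it gives the first error bound for the corrected reduction, even with two manifolds.

Section II gives the error bound, the corrected Markov process and the treatment of open reaction networks. Sections III and IV apply them to the two models of WRM with any number of types. Section V states the limits of the results, and the appendices complete the proofs.

## II. Reduction to any number of noise-induced manifolds

We consider $K\ge2$ types, with fractions $z$ in the simplex $\Delta=\{z_i\ge0,\ \sum_i z_i=1\}$, and slow variables $y\in\mathbb R^m$. The manifolds are $\Gamma_i=\{z=e_i\}$. The generator is $\mathcal L=\varepsilon^{-1}\mathcal L_f+\mathcal L_s$ with $0<\varepsilon\le1$, and the population size is $N\in\{2,3,\dots,\infty\}$.

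For $N=\infty$ the process is a diffusion. With $\partial_i=\partial/\partial z_i$,

$$
\begin{aligned}
\mathcal L_f&=\sum_{i<j}\gamma_{ij}z_iz_j(\partial_i-\partial_j)^2,\\
\mathcal L_s&=a\cdot\nabla_z+v\cdot\nabla_y+D:\nabla_y^2+2\sum_l\chi_l\cdot\nabla_y\partial_l+B:\nabla_z^2 .
\end{aligned}\tag{1}
$$

For finite $N$ the fractions are multiples of $1/N$. With $T_{ij}F=F(z+(e_j-e_i)/N,y)-F(z,y)$,

$$
\mathcal L_f=N^2\sum_{i\ne j}\gamma_{ij}z_iz_jT_{ij},\qquad
\mathcal L_s=N\sum_{i\ne j}z_i\omega_{ij}T_{ij}+v\cdot\nabla_y+D:\nabla_y^2. \tag{2}
$$

In this case we set $a_l=\sum_{i\ne l}(z_i\omega_{il}-z_l\omega_{li})$ and $\chi=B=0$. All coefficients may depend on both $z$ and $y$, and we make three assumptions.

- **(H1)** The coefficients are smooth on $\Delta\times\mathbb R^m$ and bounded together with their derivatives. Also $D=\frac12\sigma\sigma^{\mathsf T}$, with $\sigma$ of the same class.
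- **(H2)** Every pair of types interacts: $\gamma_{ij}=\gamma_{ji}\ge\gamma_0>0$.
- **(H3)** The slow dynamics preserves the simplex. For finite $N$ this means $\omega_{ij}\ge0$. For $N=\infty$ the slow diffusion matrix is positive semidefinite, the drift and noise conserve $\sum_i z_i$, and $a_l\ge0$ and $B_{ll}=0$ on the face $z_l=0$.

By (H3), $\chi_l$ vanishes on $z_l=0$, and both $B$ and $\chi$ vanish on every manifold.

The pairwise form of $\mathcal L_f$ is general. A smooth diffusion matrix tangent to all faces has an $ij$ entry that vanishes on $z_i=0$ and on $z_j=0$, so this entry is divisible by $z_iz_j$. For $K=2$, Eq. (1) is the setting of WRM with smooth coefficients and linearly vanishing fast variance, written in terms of the committor and the conserved variables.

We let $X_t=(Z_t,Y_t)$ be any solution of the martingale problem for $\mathcal L$. A stationary law is a probability measure $\pi^\varepsilon$ with $\pi^\varepsilon(\mathcal LF)=0$ for all smooth test functions $F$. Reduced observables $\phi=(\phi_i(y))$ are smooth with bounded derivatives, and $\|\phi\|_p$ is their $C^p$ norm. **Constants $C$ never depend on $\varepsilon$ or $N$.**

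### A. The reduced generator and its error

The committors are the fractions $z_i$, so the lift of a reduced observable is $H\phi=\sum_iz_i\phi_i(y)$. The means $\mathbb E\,H\phi(X_t)$ determine the joint law of $Y_t$ and the type of one randomly drawn individual. For every $N$ we have $\mathcal L_fH\phi=0$ and

$$
\mathcal L_sH\phi=\sum_l\left[a_l\phi_l+(z_lv+2\chi_l)\cdot\nabla\phi_l+z_lD:\nabla^2\phi_l\right].\tag{3}
$$

Restriction to $\Gamma_i$ gives the known leading order [3,8],

$$
(\bar{\mathcal L}_0\phi)_i=v_i\cdot\nabla\phi_i+D_i:\nabla^2\phi_i+\sum_{j\ne i}\lambda_{ij}(\phi_j-\phi_i),\tag{4}
$$

where $v_i$, $D_i$ and $\lambda_{ij}$ are the values of $v$, $D$ and $a_j$ at $z=e_i$.

For the correction, write $f^{ij}(\xi)=f((1-\xi)e_i+\xi e_j,y)$ for a function on the edge from $e_i$ to $e_j$, and $\gamma_{ij}(\xi)$ for the copying rate there. Let $\nu$ be Lebesgue measure on $(0,1)$ if $N=\infty$, and $N^{-1}\sum_{n=1}^{N-1}\delta_{n/N}$ otherwise. We define

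$$
\mathcal E_{ij}[f]=\int\frac{f^{ij}(\xi)-(1-\xi)f^{ij}(0)-\xi f^{ij}(1)}{\xi\,\gamma_{ij}(\xi)}\,\nu(d\xi),\qquad
\tau_{ij}=\int\frac{\nu(d\xi)}{\gamma_{ij}(\xi)}.\tag{5}
$$

The first-order generator is

$$
(\bar{\mathcal L}_1\phi)_i=\sum_{j\ne i}\lambda_{ij}\,\mathcal E_{ij}[\mathcal L_sH\phi].\tag{6}
$$

For $K=2$ and $N=\infty$, $\mathcal E_{ij}$ is the inward slope of the solution of WRM's fibre problem, and Eq. (6) is their correction. For $K\ge3$ there are further terms $\lambda_{ij}\mathcal E_{ij}[a_l]\phi_l$ with $l\ne i,j$. They describe the production of a third type during an excursion, as in stochastic tunnelling [15].

Let $P_t$ be the semigroup of $\bar{\mathcal L}_0$, and set

$$
u=u_0+\varepsilon u_1,\qquad u_0(t)=P_t\phi,\qquad u_1(t)=\int_0^tP_{t-r}\bar{\mathcal L}_1P_r\phi\,dr.\tag{7}
$$

We measure the coexistence of two and three types by

$$
h_2=\sum_{i<j}z_iz_j,\qquad h_3=\sum_{i<j<l}z_iz_jz_l .
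$$

For long times we need a mixing condition on the leading-order process.

- **(H4)** In the full and leading-order processes, the slow variables remain in a compact convex set $\mathcal Y$ with nonempty interior. With norms taken on $\mathcal Y$, there are a law $\pi_0$ and a rate $c>0$ such that $\|P_t\phi-\pi_0(\phi)\|_p\le Ce^{-ct}\|\phi\|_p$ for $p=4,6$.

**Theorem 1.** *Assume (H1)–(H3). For every $T$ there is a constant $C$ such that, for all $2\le N\le\infty$, all initial laws and all $t\le T$,*

$$
\big|\mathbb E\,H\phi(X_t)-\mathbb E\,[Hu(t)](X_0)\big|\le C\|\phi\|_6\left(\varepsilon^2+\varepsilon\,\mathbb Eh_2(Z_0)\right).\tag{8}
$$

*Under (H4), $C$ is independent of $T$, and every stationary law on $\Delta\times\mathcal Y$ satisfies*

$$
\big|\pi^\varepsilon(H\phi)-\pi_0(\phi)-\varepsilon\pi_1(\phi)\big|\le C\varepsilon^2\|\phi\|_6,\qquad
\pi_1(\phi)=\int_0^\infty\pi_0(\bar{\mathcal L}_1P_r\phi)\,dr.\tag{9}
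$$

The leading order therefore has error $O(\varepsilon)$ from any initial state. The corrected reduction has error $O(\varepsilon^2)$ from any point of a manifold and at stationarity. Section III shows that both orders are sharp.

The proof uses two lemmas, which are proved in Appendix A.

**Lemma 1.** *There is a linear map $H_1$, vanishing on constants, such that $|H_1\phi|\le C\|\phi\|_2\,h_2$ and*

$$
\big|\mathcal L(H+\varepsilon H_1)\phi-H(\bar{\mathcal L}_0+\varepsilon\bar{\mathcal L}_1)\phi\big|\le C\|\phi\|_4\,(h_3+\varepsilon h_2).
$$

**Lemma 2.** *With $b(t)=e^{-2\gamma_0t/\varepsilon}\,\mathbb Eh_2(Z_0)$, we have $\mathbb Eh_2(Z_t)\le b(t)+C\varepsilon$ and $\mathbb Eh_3(Z_t)\le Cb(t)+C\varepsilon^2$ for all $t$. Stationary laws satisfy the same bounds with $b=0$.*

*Proof of Theorem 1.* Let $F(r)=(H+\varepsilon H_1)u(t-r)$. Since $\partial_tu=(\bar{\mathcal L}_0+\varepsilon\bar{\mathcal L}_1)u-\varepsilon^2\bar{\mathcal L}_1u_1$,

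$$
(\partial_r+\mathcal L)F=\big[\mathcal L(H+\varepsilon H_1)u-H(\bar{\mathcal L}_0+\varepsilon\bar{\mathcal L}_1)u\big]+\varepsilon^2H\bar{\mathcal L}_1u_1-\varepsilon H_1\partial_tu.\tag{10}
$$

On $[0,T]$ the semigroup is bounded in every $C^p$ norm (Appendix A4), so $\|u_0\|_4+\|u_1\|_4\le C\|\phi\|_6$. By Lemma 1, Eq. (10) is bounded by $C\|\phi\|_6(h_3+\varepsilon h_2+\varepsilon^2)$. By Lemma 2, the mean of this bound is at most $C\|\phi\|_6(\varepsilon^2+b(r))$.

Dynkin's formula then bounds $|\mathbb EF(t,X_t)-\mathbb EF(0,X_0)|$ by the right side of Eq. (8). Dropping $\varepsilon H_1$ at the two ends costs at most $C\varepsilon\|\phi\|_6[\mathbb Eh_2(Z_0)+\mathbb Eh_2(Z_t)]$, which obeys the same bound.

Under (H4), $u_0(t)$ and $u_1(t)$ lie within $C(1+t)e^{-ct}\|\phi\|_6$ of constants in the norm $\|\cdot\|_4$. Every error term above vanishes on constants. It therefore gains this bounded and integrable factor, and the estimate becomes uniform in $T$. For a stationary law, $\pi^\varepsilon(\mathcal LF)=0$ replaces Dynkin's formula, and $t\to\infty$ gives Eq. (9). ∎

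The next criterion, proved in Appendix A4, verifies (H4) in both examples. Related ergodicity results for contracting flows appear in Ref. [16].

**Proposition 1.** *Let $D=0$ and $v=\sum_iz_i(b_i-k_iy)$, with constants $b_i\in\mathbb R^m$ and $k_i>0$. Let $\mathcal Y$ be a compact convex set with nonempty interior that contains every $b_i/k_i$. If all $\lambda_{ij}$ are positive on $\mathcal Y$, then (H4) holds.*

### B. The reduced switching process

WRM interpret their correction as a switching process with resets of $y$. For $K=2$ and $D=0$ this is a piecewise-deterministic Markov process (PDMP) whose generator differs from $\bar{\mathcal L}_0+\varepsilon\bar{\mathcal L}_1$ by $O(\varepsilon^2\|\phi\|_2)$. Dynkin's formula applied to $u$, together with Theorem 1, therefore proves that their corrected PDMP has weak error $O(\varepsilon^2)$.

This interpretation can fail in general. WRM note that it needs a nonnegative reset variance, and for $K=2$, $N=\infty$, $\gamma_{12}=1$ and $D=z_2^2$ the relevant coefficient is $\mathcal E_{12}[z_2D]=-2/3$. With three manifolds, a rate can also be negative.

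**Proposition 2.** *Take $K=3$, $\gamma_{ij}=1$ and no slow variables. Let the only slow transitions be $\omega_{12}=1$ and $\omega_{23}=z_2$, or the corresponding drift if $N=\infty$. No family of time-homogeneous Markov chains on $\{1,2,3\}$ has transition probabilities equal to $\mathbb E_{e_i}Z_j(t)+o(\varepsilon)$ uniformly on an interval $[0,T]$.*

*Proof.* Put $\Omega'=\bar{\mathcal L}_0+\varepsilon\bar{\mathcal L}_1$. Since $a_3=z_2^2$, Eq. (6) gives $\Omega'_{13}=-\varepsilon\tau_{12}/2$. By Theorem 1, the rate matrix $\Omega$ of such a chain would satisfy $e^{t\Omega}=e^{t\Omega'}+o(\varepsilon)$. For small fixed $t_0$,

$$
\Omega=(e^{t_0\Omega}-I)\Big(\int_0^{t_0}e^{t\Omega}dt\Big)^{-1}=\Omega'+o(\varepsilon).
$$

Hence $\Omega_{13}<0$ for small $\varepsilon$, a contradiction. ∎

The negative rate represents a delay, because type 3 is not produced at its full rate until type 2 has taken over. We therefore give each switch a duration. Let

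$$
\mathcal F_{ij}[f]=\mathcal E_{ij}[f]+\tau_{ij}f^{ij}(1).
$$

The *transit process* has resident states $i$ and transit states $ij$, and its slow variable $\hat Y$ is continuous. In resident state $i$, the drift, the diffusion and the rate of entering transit state $il$ are

$$
\begin{aligned}
\hat v_i&=v_i+\varepsilon\sum_{j\ne i}\lambda_{ij}\mathcal F_{ij}[z_iv+2\chi_i],\\
\hat D_i&=D_i+\varepsilon\sum_{j\ne i}\lambda_{ij}\mathcal F_{ij}[z_iD]+A\varepsilon^2I,\\
\hat\lambda_{il}&=\lambda_{il}+\varepsilon\sum_{j\ne i}\lambda_{ij}\mathcal F_{ij}[a_l]+A\varepsilon^2 .
\end{aligned}\tag{11}
$$

The constant $A$ serves only to ensure positivity, and $A\varepsilon^2I$ is omitted if $D\equiv0$. In transit state $ij$,

$$
\hat v_{ij}=\frac{\mathcal F_{ij}[z_jv+2\chi_j]}{\tau_{ij}},\qquad
\hat D_{ij}=\frac{\mathcal F_{ij}[z_jD]}{\tau_{ij}},\tag{12}
$$

and the process moves to resident state $j$ at rate $1/(\varepsilon\tau_{ij})$. Its label $\hat I$ equals $j$ both in resident state $j$ and in transit state $ij$.

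**Theorem 2.** *Assume (H1)–(H3). There are $A$ and $\varepsilon_0>0$, independent of $N$, such that Eqs. (11) and (12) define a Markov process for $\varepsilon\le\varepsilon_0$. If $X_0=(e_i,y)$ and the transit process starts in resident state $i$ at $y$, then*

$$
\big|\mathbb E\,H\phi(X_t)-\mathbb E\,\phi_{\hat I_t}(\hat Y_t)\big|\le C\varepsilon^2\|\phi\|_6,\qquad t\le T.
$$

*The bound holds for all $t$ if (H4) holds and $\hat Y$ remains in $\mathcal Y$. On $[0,T]$, the means of products of smooth functions of $Y$ and of $\hat Y$ at finitely many times also agree to $O(\varepsilon^2)$.*

The proof is in Appendix A5.

### C. Reaction networks and finite-volume noise

In an open network the population size fluctuates. We consider $K$ species in a volume $V$, with the following reactions.

| Reaction | Propensity |
|---|---|
| $\emptyset\to X_i$ | $Vc_i$ |
| $X_i\to\emptyset$ | $k_in_i$ |
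| $X_i\to X_j$ | $\mu_{ij}n_i$ |
| $X_i+X_j\to2X_i$ and $X_i+X_j\to2X_j$ | $\gamma_{ij}n_in_j/\varepsilon$ each |

The constants satisfy $c_i,k_i,\gamma_{ij}>0$, $\mu_{ij}\ge0$ and $\sum_ic_i=1$. At infinite volume the concentrations $x$ have the generator

$$
\mathcal L=\sum_i(c_i-k_ix_i)\partial_{x_i}+\sum_{i\ne j}\mu_{ij}x_i(\partial_{x_j}-\partial_{x_i})+\frac1\varepsilon\sum_{i<j}\gamma_{ij}x_ix_j(\partial_{x_i}-\partial_{x_j})^2.\tag{13}
$$

Equation (13) is also exactly the Poisson representation [17] of the master equation. Herbach [18] used this representation in a similar way for multistate promoters. Let $\Lambda f(x)$ be the mean of $f(n)$ when the $n_i$ are independent Poisson variables with means $Vx_i$, and put $s=\sum_ix_i$.

**Proposition 3.** *Let $x_t$ be a diffusion with generator (13) and bounded initial state. For any $V$ and $\varepsilon$, if $\mathbb Ef(n_t)=\mathbb E\Lambda f(x_t)$ for all bounded $f$ at $t=0$, then the same holds at all times. The stationary law of the chain is $\pi^\varepsilon\Lambda$, where $\pi^\varepsilon$ is a stationary law of Eq. (13) supported on $1/k_{\max}\le s\le1/k_{\min}$.*

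*Proof.* The Poisson weights satisfy

$$
\Lambda[n_ig(n)]=Vx_i\Lambda[g(n+e_i)],\qquad \partial_{x_i}\Lambda f=V\Lambda[f(n+e_i)-f(n)].
$$

For the two exchange channels these give

$$
\begin{aligned}
&\Lambda\big[n_in_j\{f(n+e_i-e_j)+f(n-e_i+e_j)-2f(n)\}\big]\\
&\quad=V^2x_ix_j\Lambda\big[f(n+2e_i)+f(n+2e_j)-2f(n+e_i+e_j)\big]
=x_ix_j(\partial_{x_i}-\partial_{x_j})^2\Lambda f .
\end{aligned}
$$

The same identities turn the other three reactions into the drift terms of Eq. (13). Thus $\Lambda\mathcal L_{\rm chain}=\mathcal L\Lambda$, and the Poisson mixture is a probability solution of the master equation. This solution is unique because the chain does not explode, its total being bounded by its initial value plus a Poisson process.

The stated range of $s$ is compact and invariant, so time averages yield a stationary law $\pi^\varepsilon$. Its Poisson mixture is the unique stationary law of the irreducible chain. ∎

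To transfer the error bounds, let $F_\phi(n)=\sum_i(n_i/|n|)\,\phi_i(|n|/V)$, where $|n|=\sum_in_i$ and $F_\phi(0)=0$. Given their total, the Poisson counts are multinomial with probabilities $z=x/s$. Hence

$$
\Lambda F_\phi=H\mathcal K_V\phi,\qquad
(\mathcal K_V\phi)_i(s)=\sum_{n\ge1}e^{-Vs}\frac{(Vs)^n}{n!}\,\phi_i(n/V).\tag{14}
$$

If the term $n=0$ is included, the $p$th derivative of this sum is $V^p$ times a mean $p$th difference of $\phi_i$, which is at most $\sup|\phi_i^{(p)}|$. The omitted term contributes at most $|\phi_i(0)|V^pe^{-Vs}$. On any compact interval $\mathcal Y\subset(0,\infty)$ we therefore have

$$
\|\mathcal K_V\phi\|_6\le C\|\phi\|_{C^6[0,\infty)}\quad\text{for all }V>0.\tag{15}
$$

Error bounds for the diffusion thus pass to the chain, at stationarity or from Poisson initial data, uniformly in $V$. Replacing the Gaussian kernel of WRM by $\mathcal K_V$ removes their finite-volume error altogether.

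## III. The many-species Togashi–Kaneko model

We now take $\mu_{ij}=0$ in the network above. It extends the two-species model of WRM by allowing neutral exchange between every pair of species. Stationary laws of related networks with equal removal rates are studied in Refs. [19,20]. Here the removal rates are arbitrary.

### A. Reduced coefficients

In the coordinates $z=x/s$ and $y=s$, Eq. (13) has the form (1), with no slow noise and

$$
a_l=\frac{c_l-z_l}{s}-z_l(k_l-k\cdot z),\qquad v=1-s\,k\cdot z.
$$

We choose a compact interval $\mathcal Y\subset(0,\infty)$ with $[1/k_{\max},1/k_{\min}]$ in its interior, and cut off the dependence on $s$ smoothly outside it. Then (H1)–(H3) hold, with $v_i=1-k_is$ and $\lambda_{ij}=c_j/s$, and Proposition 1 gives (H4).

Define

$$
\kappa_{ij}=\frac{k_i-k_j}{2\gamma_{ij}},\qquad \kappa_{ii}=0,\qquad \beta_i=\sum_jc_j\kappa_{ij}.
$$

On each edge, the non-affine parts of the coefficients in Eq. (3) are multiples of $\xi(1-\xi)$. Equation (5) gives $\mathcal E_{ij}[a_j]=-\mathcal E_{ij}[a_i]=\kappa_{ij}$ and $\mathcal E_{ij}[z_iv]=-\mathcal E_{ij}[z_jv]=\kappa_{ij}s$. Third types do not contribute, so

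$$
(\bar{\mathcal L}_1\phi)_i=\sum_jc_j\kappa_{ij}\left[\frac{\phi_j-\phi_i}{s}-(\phi_j'-\phi_i')\right].\tag{16}
$$

### B. The stationary law at every volume

The correction rescales the inflow and the removal of each species by the same factor,

$$
c_i^\varepsilon=c_i(1-\varepsilon\beta_i),\qquad k_i^\varepsilon=k_i(1-\varepsilon\beta_i).
$$

Antisymmetry of $\kappa$ gives $\sum_ic_i^\varepsilon=1$. Let $\zeta$ have the Dirichlet law with parameters $c^\varepsilon$, and put

$$
S=\sum_i\frac{\zeta_i}{k_i^\varepsilon},\qquad
w_i=\frac{\zeta_i}{k_i^\varepsilon}+\varepsilon\sum_{j\ne i}\frac{c_i\zeta_j-c_j\zeta_i}{2\gamma_{ij}}.\tag{17}
$$

For small $\varepsilon$ the $w_i$ are nonnegative, and they sum to $S$.

**Theorem 3.** *For all sufficiently small $\varepsilon$ and every $V>0$, the stationary chain satisfies*

$$
\Big|\mathbb EF_\phi(n)-\mathbb E\sum_i\frac{w_i}{S}(\mathcal K_V\phi)_i(S)\Big|\le C\varepsilon^2\|\phi\|_{C^6[0,\infty)},
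$$

*with $C$ independent of $V$.*

The proof is in Appendix B. To this accuracy, the total number of molecules is Poisson with the random mean $VS$, and a randomly drawn molecule is of species $i$ with probability $w_i/S$. For $K=2$, $S$ has a Beta law between $1/k_1^\varepsilon$ and $1/k_2^\varepsilon$. Its endpoints and exponents agree to first order with those found formally by WRM.

WRM also observed numerically that the mean composition does not depend on the volume. Equation (14) explains why. The stationary mean of $n_i/|n|$ is exactly $\pi^\varepsilon[z_i(1-e^{-Vs})]$, which lies within $e^{-V/k_{\max}}$ of a value independent of $V$.

The model also shows that the orders in Theorem 1 are sharp. Applying Eq. (13) to $x_i$, $x_ix_j$ and $x_is$ at stationarity gives $\langle x_i\rangle=c_i/k_i$ and

$$
\langle x_ix_j\rangle=\frac{\varepsilon\,c_ic_j(k_i+k_j)}{k_ik_j\,[2\gamma_{ij}+\varepsilon(k_i+k_j)]}\qquad(i\ne j),
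$$

$$
\langle s^2\rangle=\frac12\Big(\sum_i\frac{c_i}{k_i}\Big)^2+\frac12\sum_i\frac{c_i}{k_i^2}-\sum_{i<j}\frac{(k_i-k_j)^2}{2k_ik_j}\langle x_ix_j\rangle .
$$

Unless all the $k_i$ are equal, $\langle s^2\rangle$ has nonzero terms of order $\varepsilon$ and of order $\varepsilon^2$.

## IV. Ant foraging with several depleting food sources

Let $N$ foragers choose among $K$ sources, with recruitment given by Eq. (2) and $\gamma_{ij}=1$. Each depleting source has a food level obeying $\dot y_l=\delta(1-y_l-z_l)$, and lone foragers change source at smooth positive rates $\omega_{ij}(y)$. WRM reduce the case of two sources, one of them depleting, at $N=\infty$.

Proposition 1 applies with $k_i=\delta$, and $\lambda_{ij}=\omega_{ij}$. Both $a$ and $v$ are affine in $z$. Since $\tau_{ij}=1-1/N$ and $\int(1-\xi)\,\nu(d\xi)=\tau_{ij}/2$, Eq. (6) becomes

$$
(\bar{\mathcal L}_1\phi)_i=\frac12\Big(1-\frac1N\Big)\sum_{j\ne i}\omega_{ij}\,(v_i-v_j)\cdot\nabla(\phi_j-\phi_i).\tag{18}
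$$

The colony size therefore enters only through $\varepsilon_N=\varepsilon(1-1/N)$. For a colony that starts at one source, the remaining error is $O(\varepsilon^2)$ at all times and for all $N\ge2$. No condition on $\varepsilon\ln N$ is needed.

In the transit process a switch lasts for a mean time $\varepsilon_N$, during which the food follows the flow $(v_i+v_j)/2$. With two sources, transits start at the rate $\omega_{12}(1-\varepsilon_N\omega_{21})+O(\varepsilon^2)$. The factor in brackets discounts switches that would be reversed before completion, which WRM handle by merging short stays after simulation.

## V. Discussion

The first-order reduction to noise-induced manifolds is accurate to $O(\varepsilon^2)$ for any number of types and any population size. It stays explicit because three types coexist only at second order, so that only excursions along edges matter. Treating switches as instantaneous can make corrected rates and variances negative. Transit states restore a Markov description with the same accuracy.

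The bounds concern smooth observables. They do not establish the rates in Wasserstein distance reported numerically by WRM, nor the accuracy of residence-time laws. We have assumed that the fibres are simplices and that every pair of types interacts neutrally, with linearly vanishing variance. This excludes the cyclic Togashi–Kaneko network with three or more species, whose fast reactions have a drift. When the population size fluctuates, our uniform bounds cover immigration, removal and conversion. Open networks with bimolecular slow reactions need a different argument.

## Appendix A: Details of the reduction

### 1. Coexistence of two and three types

Let $z_i$ be the largest fraction. Then $1-z_i\le1-\sum_lz_l^2=2h_2$. Hence **a Lipschitz function that vanishes at the vertices is $O(h_2)$.**

Similarly, **a $C^2$ function $\rho$ that vanishes on every edge is $O(h_3)$.** To see this, use the fractions other than $z_i$ as coordinates $t_1,\dots,t_{K-1}$, so that $\rho$ vanishes on the coordinate axes. Let $t^{(l)}=(t_1,\dots,t_l,0,\dots,0)$. Then

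$$
\rho(t)=\sum_l\big[\rho(t^{(l)})-\rho(t^{(l-1)})-\rho(t_le_l)+\rho(0)\big].
$$

Each bracket is a mixed second difference, bounded by $Ct_l(t_1+\dots+t_{l-1})$. Since $z_i\ge1/K$, the sum is at most $CKh_3$.

*Proof of Lemma 2.* For every $N$, direct calculation gives

$$
\mathcal L_f(z_iz_j)=-2\gamma_{ij}z_iz_j,\qquad
\mathcal L_f(z_iz_jz_l)=-2(\gamma_{ij}+\gamma_{il}+\gamma_{jl})z_iz_jz_l .
$$

The functions $\mathcal L_sh_2$ and $\mathcal L_sh_3$ are bounded and Lipschitz, uniformly in $N$. Moreover, $\mathcal L_sh_3$ vanishes at the vertices. For finite $N$ this is because one event cannot create three types from one, and for $N=\infty$ it is because $\nabla h_3$ and $B$ vanish there. Thus

$$
\mathcal Lh_2\le-\frac{2\gamma_0}{\varepsilon}h_2+C,\qquad
\mathcal Lh_3\le-\frac{6\gamma_0}{\varepsilon}h_3+Ch_2 .
$$

Gronwall's inequality and $h_3\le h_2$ give the time-dependent bounds. Integrating the two inequalities against a stationary law gives the stationary bounds. ∎

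### 2. The edge problem

Given a smooth function $g$ on $[0,1]$, we construct $W$ with $W(0)=0$ and

$$
(1-\xi)W''-2W'=-g .\tag{A1}
$$

For finite $N$, primes on $W$ denote central difference quotients of step $1/N$, and the equation is imposed at the interior lattice points.

For $N=\infty$, a smooth solution is given by

$$
W'(\xi)=\int_0^1r\,g(1-r(1-\xi))\,dr .
$$

For finite $N$, put $g_n=g(1-n/N)$ and $d_n=N[W(1-\frac{n-1}N)-W(1-\frac nN)]$. At $\xi=1-n/N$ we have $W''=N(d_n-d_{n+1})$ and $2W'=d_n+d_{n+1}$. Equation (A1) becomes $(n+1)d_{n+1}-(n-1)d_n=g_n$, which is solved by

$$
2d_{n+1}=\frac{\sum_{r=1}^nr\,g_r}{\sum_{r=1}^nr}\quad(1\le n\le N-1),\qquad d_1=d_2 .
$$

In both cases $2W'(\xi)$ is an average of $g$ over $[\xi,1]$. It follows that

$$
(1-\xi)|W''|=|2W'-g|\le(1-\xi)\sup|g'|.
$$

So $W$ and its slopes are bounded and Lipschitz, uniformly in $N$. The map $g\mapsto W$ is linear and independent of $y$, so the same bounds hold for derivatives in $y$.

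The function $U=(1-\xi)W$ vanishes at both ends and satisfies $U''=-g$. Integrating, or summing, by parts against $1-\xi$ and against $\xi$ shows that its inward slopes are

$$
\int(1-\xi)\,g\,d\nu\quad\text{at }\xi=0,\qquad \int\xi\,g\,d\nu\quad\text{at }\xi=1.\tag{A2}
$$

For finite $N$ these slopes mean $NU(1/N)$ and $NU(1-1/N)$.

### 3. Proof of Lemma 1

Let $f=\mathcal L_sH\phi$. By Eq. (3), its derivatives in $z$ are bounded by $C\|\phi\|_2$. With up to two further derivatives in $y$, they are bounded by $C\|\phi\|_4$. For $i<j$ the function

$$
q_{ij}(\xi)=\frac{f^{ij}(\xi)-(1-\xi)f^{ij}(0)-\xi f^{ij}(1)}{\xi(1-\xi)}
$$

is smooth on $[0,1]$. Let $W_{ij}$ solve Eq. (A1) with $g=q_{ij}(\xi)/\gamma_{ij}(\xi)$, and define

$$
H_1\phi=\sum_{i<j}z_iW_{ij}(z_j,y).
$$

This map is linear and vanishes on constants. Since $W_{ij}(0)=0$, it satisfies $|H_1\phi|\le C\|\phi\|_2h_2$. All the remainders below carry a factor $C\|\phi\|_4$.

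*Fast part.* For every $N$,

$$
\mathcal L_f[z_iW_{ij}(z_j)]=z_iz_j\Big[\Big(\sum_{l\ne j}\gamma_{jl}z_l\Big)W_{ij}''-2\gamma_{ij}W_{ij}'\Big].
$$

Replacing $z$ in the bracket by the edge point $(1-z_j)e_i+z_je_j$ changes it by $O(1-z_i-z_j)$. At that point the bracket equals $-q_{ij}(z_j)$, by Eq. (A1). Since $z_iz_j(1-z_i-z_j)\le h_3$, we obtain

$$
\mathcal L_fH_1\phi=-\sum_{i<j}z_iz_jq_{ij}(z_j)+O(h_3).
$$

The smooth function $f-H\bar{\mathcal L}_0\phi-\sum_{i<j}z_iz_jq_{ij}(z_j)$ vanishes on every edge, so it too is $O(h_3)$. Therefore

$$
\mathcal L_sH\phi+\mathcal L_fH_1\phi=H\bar{\mathcal L}_0\phi+O(h_3).\tag{A3}
$$

*Slow part.* On $\Gamma_i$ the function $H_1\phi$ vanishes for all $y$, as do $B$ and $\chi$. Hence $\mathcal L_sH_1\phi$ there is the sum over $j$ of $\lambda_{ij}$ times the inward slope along the edge to $e_j$. Only one term of $H_1\phi$ is nonzero on that edge. By Eq. (A2), and the symmetry of $\nu$ under $\xi\mapsto1-\xi$, its slope is $\mathcal E_{ij}[f]$. So $\mathcal L_sH_1\phi=(\bar{\mathcal L}_1\phi)_i$ on $\Gamma_i$.

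Now take any $z$, with largest fraction $z_i$, and compare each term of $\mathcal L_sH_1\phi$ with its value at $e_i$.

- The terms containing $B$ or $\chi$, and the jumps out of types $l\ne i$, are bounded quantities multiplied by a coefficient of size $O(1-z_i)$.
- The remaining terms involve only $W$, its slopes and its $y$-derivatives, all of which are uniformly Lipschitz in $z$.

Thus $\mathcal L_sH_1\phi$ differs from $(\bar{\mathcal L}_1\phi)_i$ by $O(1-z_i)=O(h_2)$. The same is true of $H\bar{\mathcal L}_1\phi$, which gives

$$
\mathcal L_sH_1\phi=H\bar{\mathcal L}_1\phi+O(h_2).\tag{A4}
$$

Adding Eq. (A3) to $\varepsilon$ times Eq. (A4) proves the lemma. ∎

### 4. Regularity and mixing at leading order

By (H1) and the differentiability of stochastic flows [21], the diffusion semigroup on each branch is bounded in $C^p$ on finite time intervals. The switching term in Eq. (4) is a bounded operator on $C^p$. The Dyson series in this term therefore converges and gives $\|P_t\phi\|_p\le C\|\phi\|_p$ for $t\le T$.

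*Proof of Proposition 1.* Each $v_i$ points towards a point of $\mathcal Y$, so $\mathcal Y$ is invariant under all convex combinations of these flows. Let $o(t)$ be the oscillation of $P_t\phi$ over the branches and over $\mathcal Y$. It is nonincreasing. Let $m_p(t)$ be the largest absolute value of the $p$th derivatives of $P_t\phi$, and put $k=\min_ik_i$.

Differentiating the backward equation $p\ge1$ times adds a killing rate $pk_i$. It also adds a source made of differences between branches and of derivatives of order below $p$. The Feynman–Kac formula gives

$$
m_p(t)\le e^{-kt}m_p(0)+C\int_0^te^{-k(t-r)}\Big[o(r)+\sum_{1\le l<p}m_l(r)\Big]dr.\tag{A5}
$$

In particular $m_1(T)\le C_1o(0)+e^{-kT}m_1(0)$, with $C_1$ independent of $T$.

The switching rates are bounded above and below. Two independent copies of the process therefore both occupy branch 1 throughout $[1,T]$ with probability at least some $p_T\in(0,1)$, whatever their starting points. On that event they finish within $e^{-k(T-1)}\operatorname{diam}\mathcal Y$ of each other. Hence

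$$
o(T)\le(1-p_T)\,o(0)+p_TC_2e^{-kT}m_1(0),
$$

with $C_2$ independent of $T$.

The nonnegative $2\times2$ matrix formed by these two inequalities has spectral radius below one if $1-e^{-kT}>C_1C_2e^{-kT}$, which holds for large $T$. Iteration shows that $o$ and $m_1$ decay exponentially. Equation (A5) extends the decay to each $m_p$ by induction. The ranges of $P_t\phi$ lie in nested intervals that shrink to a point, which defines $\pi_0(\phi)$. ∎

### 5. Proof of Theorem 2

*Positivity.* Let $f\ge0$ be bounded and Lipschitz in $z$. We split the integral

$$
\mathcal F_{ij}[f]=\int\frac{f^{ij}(\xi)-(1-\xi)f^{ij}(0)}{\xi\,\gamma_{ij}(\xi)}\,\nu(d\xi)
$$

at $\xi=\varepsilon$. On $(0,\varepsilon]$ the integrand is bounded and the measure is at most $\varepsilon$. On the remainder we discard the nonnegative term $f^{ij}(\xi)$ and use $\int_{\xi>\varepsilon}\xi^{-1}d\nu\le\ln(e/\varepsilon)$. This gives

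$$
f(e_i)+\varepsilon\sum_{j\ne i}\lambda_{ij}\mathcal F_{ij}[f]\ge f(e_i)\big[1-C\varepsilon\ln(e/\varepsilon)\big]-C\varepsilon^2\ge-C\varepsilon^2
$$

for $\varepsilon\le\varepsilon_0$.

We apply this to $f=z_i\,\eta^{\mathsf T}D\eta$ for unit vectors $\eta$, and obtain $\hat D_i\ge0$ for large enough $A$.

For the rates, fix $l\ne i$. The function $a_l$ is nonnegative on each edge $ij$ with $j\ne l$, by (H3), so the same lower bound applies to those edges. The edge $j=l$ contributes $\varepsilon\lambda_{il}\mathcal F_{il}[a_l]\ge-C\varepsilon\lambda_{il}$, which is absorbed in the bracket because $a_l(e_i)=\lambda_{il}$. Hence $\hat\lambda_{il}\ge0$.

Finally, $\hat D_{ij}$ is a weighted average of $D$ along the edge. All the diffusion matrices are thus smooth and positive semidefinite, and have Lipschitz square roots [22]. The jump rates are bounded for fixed $\varepsilon$, so the process is well defined.

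*Accuracy.* Let $\hat{\mathcal L}$ be its generator and put $\mathcal A_{ij}=\hat v_{ij}\cdot\nabla+\hat D_{ij}:\nabla^2$. We lift a reduced observable $\psi$ by

$$
(\hat H\psi)_i=\psi_i,\qquad
(\hat H\psi)_{ij}=\psi_j+\varepsilon\tau_{ij}\big[\mathcal A_{ij}\psi_j-(\bar{\mathcal L}_0\psi)_j\big].
$$

In a resident state, Eqs. (3), (11) and (12), together with $\sum_la_l=0$, give

$$
(\hat{\mathcal L}\hat H\psi)_i=(\bar{\mathcal L}_0\psi)_i+\varepsilon\sum_{j\ne i}\lambda_{ij}\big\{\mathcal F_{ij}[\mathcal L_sH\psi]-\tau_{ij}(\bar{\mathcal L}_0\psi)_j\big\}+O(\varepsilon^2).
$$

The expression in braces is $\mathcal E_{ij}[\mathcal L_sH\psi]$, so the sum equals $(\bar{\mathcal L}_1\psi)_i$. In a transit state, the exit term cancels $\mathcal A_{ij}\psi_j$ and leaves

$$
(\hat{\mathcal L}\hat H\psi)_{ij}=(\bar{\mathcal L}_0\psi)_j+O(\varepsilon).
$$

Both remainders are proportional to $\|\psi\|_4$. Taking $\psi=u(t-r)$, we obtain

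$$
\big|(\partial_r+\hat{\mathcal L})\hat Hu(t-r)\big|\le C\|\phi\|_6\,(\varepsilon^2+\varepsilon\mathbf 1_{\rm transit}).
$$

The probability $q$ of being in transit obeys $\dot q\le C-\gamma_0q/\varepsilon$, so $q\le C\varepsilon$. Dynkin's formula shows that $\mathbb E\phi_{\hat I_t}(\hat Y_t)$ is within $C\varepsilon^2\|\phi\|_6$ of $u(t)$ at the starting point. Theorem 1 completes the comparison. Under (H4) the remainders vanish on constants and gain the same integrable factor as before.

*Several times.* Both arguments also hold conditionally on the past. The conditional errors are $O(\varepsilon^2+\varepsilon h_2)$ and $O(\varepsilon^2+\varepsilon\mathbf 1_{\rm transit})$, and each has mean $O(\varepsilon^2)$. Since $g(y)H\psi=H(g\psi)$, conditioning successively on the earlier times proves the last claim. ∎

## Appendix B: The Togashi–Kaneko model

Here we prove Theorem 3. Define $\rho^\varepsilon(\phi)=\mathbb E\sum_i(w_i/S)\phi_i(S)$. For small $\varepsilon$ we have $S\in\mathcal Y$. The variables $S$ and $w_i$ are smooth in $\varepsilon$, and the Dirichlet density has integrable derivatives in its parameters. Hence

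$$
\rho^\varepsilon(\phi)=\rho_0(\phi)+\varepsilon\rho_1(\phi)+O(\varepsilon^2\|\phi\|_2).
$$

By Proposition 3 and Eqs. (9), (14) and (15), it suffices to show that $\rho_0=\pi_0$ and $\rho_1=\pi_1$.

We have $\pi_0\bar{\mathcal L}_0=0$, and Eq. (9) gives $\pi_1\bar{\mathcal L}_0=-\pi_0\bar{\mathcal L}_1$. Let $M_{l,n}$ be the $n$th moment of $s$ on branch $l$ under $\pi_0+\varepsilon\pi_1$, and put $M_n=\sum_lM_{l,n}$. Testing Eqs. (4) and (16) on $\phi_i=\delta_{il}s^n$ gives, to first order in $\varepsilon$,

$$
nk_lM_{l,n}=(n-1)M_{l,n-1}+c_lM_{n-1}+\varepsilon(n-1)\Big[\beta_lM_{l,n-1}+c_l\sum_j\kappa_{lj}M_{j,n-1}\Big].
$$

With $M_0=1$, this recursion determines every $M_{l,n}$ with $n\ge1$ to first order. Polynomials without a constant term are dense in $C^6(\mathcal Y)$, because $0\notin\mathcal Y$. The recursion therefore determines $\pi_0$ and $\pi_1$.

In terms of $M(\theta)=\sum_{n\ge0}M_n\theta^n$ and $G_l(\theta)=\sum_{n\ge1}nM_{l,n}\theta^{n-1}$, the recursion reads

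$$
(k_l-\theta)G_l=c_lM+\varepsilon\theta\Big[\beta_lG_l+c_l\sum_j\kappa_{lj}G_j\Big]+O(\varepsilon^2).\tag{B1}
$$

It remains to verify Eq. (B1) for $\rho^\varepsilon$, for which $M=\mathbb E(1-\theta S)^{-1}$ and $G_l=\mathbb E[w_l(1-\theta S)^{-2}]$. A Dirichlet vector whose parameters $c_i^\varepsilon$ sum to one satisfies the classical identity [23]

$$
\mathbb E\Big(1-\sum_it_i\zeta_i\Big)^{-1}=\prod_i(1-t_i)^{-c_i^\varepsilon},\qquad |t_i|<1.
$$

Differentiating in $t_l$ and setting $t_i=\theta/k_i^\varepsilon$ gives

$$
\mathbb E\big[\zeta_l(1-\theta S)^{-2}\big]=\frac{c_l^\varepsilon k_l^\varepsilon}{k_l^\varepsilon-\theta}\,M .
$$

With $p_l=1/(k_l-\theta)$, Eq. (17) then yields

$$
\frac{G_l}{M}=\frac{c_l^\varepsilon}{k_l^\varepsilon-\theta}+\varepsilon c_l\sum_{j\ne l}c_j\,\frac{k_jp_j-k_lp_l}{2\gamma_{lj}}+O(\varepsilon^2).
$$

The first term is $c_lp_l+\varepsilon\theta c_l\beta_lp_l^2+O(\varepsilon^2)$. In the second, $k_jp_j-k_lp_l=\theta(k_l-k_j)p_lp_j$. Therefore

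$$
\frac{G_l}{M}=c_lp_l+\varepsilon\theta\,c_lp_l\Big[\beta_lp_l+\sum_j\kappa_{lj}c_jp_j\Big]+O(\varepsilon^2).
$$

Multiplying by $(k_l-\theta)M$ gives Eq. (B1). ∎
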